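\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of Linear-time Sampling for Enriched Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Panagiotou, Ramzews and Stufler proved that a uniform enriched tree with $n$
vertices from a tame class can be generated in expected time $O(n)$. We give a
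short and elementary proof. We draw the decorations directly from the critical
Boltzmann distribution, postpone the leaves by a rejection device of Sportiello,
and read off the tree at the end. The analysis comes down to one estimate: an
attempt succeeds with probability bounded away from zero. It needs neither
Devroye's algorithm nor a local limit theorem, and the sampler does not compute
the counting sequence of the decorations. The same estimate also yields the linear
bound for the original sampler.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\cC$ be a combinatorial class. The task of \emph{exact-size sampling} is to
produce a uniformly random object of $\cC$ with a prescribed size $n$, ideally in
expected time $O(n)$. The basic case is that of trees. Devroye~\cite{Dev12} reached
linear time for critical Bienaym\'e--Galton--Watson trees with finite variance
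conditioned on having $n$ vertices. The two classical general methods are slower.
The recursive method~\cite{NW} needs superlinear preprocessing. Boltzmann
samplers~\cite{DFLS} return objects of random size, and for typical tree-like
classes it takes quadratic time to enforce the size by rejection.

Panagiotou, Ramzews and Stufler~\cite{PRS} extended the linear bound to tame classes
of \emph{enriched trees}, which encode, among other structures, cactus, outerplanar
and series-parallel graphs. Their sampler builds a tree with Devroye's algorithm and
then decorates each vertex by a second rejection procedure. Their proof controls the
$\Theta(\sqrt n)$ rounds of the first stage, the cost of computing offspring
probabilities up to the maximum degree, and the cost of the second stage under the
conditioned law. It draws on Devroye's analysis, the theory of simply generated trees
and a local limit theorem.

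In this note the decorations come first and the tree last. Offspring numbers are just
the sizes of the decorations, so no vertex has to wait for a decoration that fits.
The sampler makes $O(1)$ attempts on average, and each consists of $O(n)$ calls to one
Boltzmann sampler on average. No cost has to be estimated under a conditioned law.
Apart from the cycle lemma, whose short proof we include, the tools are Wald's
identity and Kolmogorov's inequality.

The rejection device is due to Sportiello~\cite[Sec.~2]{Spo}, whose work is the
closest to ours. For bridges with steps in $\{-1,0,1\}$ he postpones the down-steps,
accepts with a binomial weight divided by its maximum, and then shuffles the
down-steps in. He goes on to treat irreducible context-free structures. The device
combines the leapfrogging of~\cite[Sec.~7.1]{DFLS} with a rescaling of acceptance
probabilities as in~\cite{AD}. Stufler~\cite{Stu} adapted it to P\'olya trees, with a
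randomly tilted Boltzmann distribution, and Bodini and Durand~\cite{BD} extended it to
general context-free specifications with nearly optimal use of random bits. The
related leap generators of Fusy and Pivoteau~\cite{FP} are in general only
asymptotically uniform. Our contribution is to apply the untilted device to the
decorations themselves, and to bound its success probability by an elementary
argument that allows unbounded degrees and periodicity.

\subsection{Main result: linear-time sampling of enriched trees}

We use the RAM model of~\cite{PRS}. Arithmetic on real numbers, comparisons, memory
accesses and drawing a uniform number from $[0,1]$ take one step each. As there, a
uniform permutation of $[n]=\{1,\dots,n\}$ takes $O(n)$ steps. Implied constants may
depend on the class, but not on $n$.

Let $\cR$ be a labelled class. Write $\cR[U]$ for its objects with label set $U$, and
put $\cR_k=\cR[[k]]$ and $r_k=|\cR_k|$. An \emph{$\cR$-enriched tree} of size $n$ is a
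rooted unordered tree on $[n]$ in which each vertex $v$ carries a decoration from
$\cR[P_v]$, where $P_v$ is the set of children of $v$. Let $\cA_\cR$ be the class of
these trees and $a_n$ the number of those with size $n$. We call $n$
\emph{admissible} if $a_n>0$. Splitting a tree at its root shows that the series
$\cR(x)=\sum_k r_kx^k/k!$ and $\cA_\cR(x)=\sum_n a_nx^n/n!$ satisfy
\begin{equation}\label{eq:root}
  \cA_\cR(x)=x\,\cR(\cA_\cR(x)).
\end{equation}
Let $\rho_\cR$ and $\rho$ be their respective radii of convergence, and set
$\tau=\cA_\cR(\rho)$. For $0<t<\rho_\cR$, a \emph{Boltzmann sampler} $\Gamma\cR(t)$
returns each $R\in\cR_k$ with probability $t^k/(k!\,\cR(t))$. We write $\xi$ for the
size of $\Gamma\cR(\tau)$, so that
\[
  p_k:=\PP(\xi=k)=\frac{r_k\tau^k}{k!\,\cR(\tau)},\qquad k\ge0 .
\]

\begin{definition}[\cite{PRS}]
The class $\cA_\cR$ is \emph{tame} if the following hold.
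\begin{enumerate}[label=(\Alph*)]
\item $r_0>0$, and $r_k>0$ for some $k\ge2$.
\item $\tau<\rho_\cR$.
\item The numbers $\tau$ and $\cR(\tau)$ are known, and computing $p_k$ takes
      $e^{o(k)}$ steps.
\item For each $0<t<\rho_\cR$, a sampler $\Gamma\cR(t)$ with finite expected running
      time is available.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
Let $\cA_\cR$ be tame and let $n$ be admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Algorithm~\ref{algo:new} returns a uniform $\cR$-enriched tree of size $n$ in
      expected time $O(n)$. It uses only the sampler $\Gamma\cR(\tau)$ and the number
      $p_0$.
\item The sampler of~\cite{PRS}, recalled as Algorithm~\ref{algo:old}, also returns a
      uniform $\cR$-enriched tree of size $n$ in expected time $O(n)$.
\end{enumerate}
\end{theorem}

Part (i) gives linear-time sampling for every tame class, and its proof does not use
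(ii). We add (ii) because the main theorem of~\cite{PRS} is phrased for that
particular algorithm.

\subsection{Plan of the paper}
Section~\ref{sec:sampler} describes the sampler and states the two lemmas behind
Theorem~\ref{thm:main}. Section~\ref{sec:prelim} collects classical facts, and
Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:appl} comments on
applications.

\section{The Sampler}\label{sec:sampler}

A \emph{word} is a sequence $W=(R_1,\dots,R_n)$ of \emph{letters} $R_i\in\cR_{k_i}$
with $k_1+\dots+k_n=n-1$. It is \emph{good} if $k_1+\dots+k_j\ge j$ for all $j<n$.
A good word encodes a decorated ordered tree with vertices $v_1,\dots,v_n$ in
breadth-first order. The root is $v_1$, the next $k_1$ vertices are the children of
$v_1$, the next $k_2$ are those of $v_2$, and so on. Being good means that each vertex
other than the root gets a parent of smaller index. The vertex $v_i$ is decorated with
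$R_i$, whose atom $j$ is identified with the $j$th child of $v_i$.

Every word has exactly one good cyclic rotation (Lemma~\ref{lem:cycle}). For a word
$W$ and a permutation $\sigma$ of $[n]$, let $\Phi(W,\sigma)$ be the enriched tree
obtained by decoding this rotation, giving $v_i$ the label $\sigma(i)$, and forgetting
the order of the children.

We aim for a word of independent Boltzmann letters conditioned on their total size.
Call an object \emph{empty} if it has size $0$, and set
\[
  q=1-p_0,\qquad b_n(m)=\binom nm q^m p_0^{\,n-m},\qquad
  b_n^*=\max_{0\le m\le n}b_n(m).
\]
Among $n$ independent letters, exactly $m$ are nonempty with probability $b_n(m)$. The
sampler draws the nonempty letters alone and restores this weight with a single coin.

\begin{algo}[Uniform $\cR$-enriched tree of size $n$]\label{algo:new}\leavevmode
\begin{enumerate}
\item Call $\Gamma\cR(\tau)$ repeatedly and keep the nonempty objects, until their
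      total size is at least $n-1$. Let $m$ be the number of objects kept.
\item If the total size is exactly $n-1$, go on with probability $b_n(m)/b_n^*$. In
      all other cases start again at Step~1.
\item Call $\Gamma\cR(\tau)$ repeatedly and keep the empty objects, until there are
      $n-m$ of them. Form a word $W$ by placing the nonempty objects on a uniform
      $m$-subset of $[n]$ and the empty ones on the other positions, both in the order
      in which they were drawn.
\item Return $\Phi(W,\sigma)$ for a uniform permutation $\sigma$ of $[n]$.
\end{enumerate}
\end{algo}

An \emph{attempt} is one run of Steps 1 and 2, and it \emph{succeeds} if it leads to
Step~3. Let $\Xi_n$ be the sum of $n$ independent copies of $\xi$, and let
$\varphi_n=\PP(\Xi_n=n-1)$. Write $\pi(R)=\PP(\Gamma\cR(\tau)=R)$ and
$\pi(W)=\prod_i\pi(R_i)$, so that $\sum_W\pi(W)=\varphi_n$.

\begin{lemma}\label{lem:attempt}
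For every word $W$, the probability that an attempt succeeds and Step~3 then forms $W$
is $\pi(W)/b_n^*$. In particular, an attempt succeeds with probability
$\varphi_n/b_n^*$.
\end{lemma}

\begin{lemma}\label{lem:key}
There is $c>0$ such that, for all admissible $n$, an attempt succeeds with probability
at least $c$.
\end{lemma}

Here is the algorithm to which Theorem~\ref{thm:main}(ii) refers. Its first step is
Devroye's algorithm.

\begin{algo}[The sampler of~\cite{PRS}]\label{algo:old}\leavevmode
\begin{enumerate}
\item For $k=0,1,\dots$ draw $N_k$ from the binomial distribution with parameters
      $n-\sum_{j<k}N_j$ and $p_k/(1-\sum_{j<k}p_j)$, until $\sum_kN_k=n$. Repeat this
      round until $\sum_kkN_k=n-1$. Shuffle a list with $N_k$ copies of each $k$, and
      rotate it into the outdegree sequence of an ordered tree.
\item Fix $\tau<t_0<\rho_\cR$. Decorate each vertex with the first output of a fresh
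      sequence of calls to $\Gamma\cR(t_0)$ whose size is its outdegree.
\item Label the vertices uniformly at random and forget the order of the children.
\end{enumerate}
\end{algo}

As in~\cite{Dev12,PRS}, a binomial variable is charged constant expected time,
uniformly in its parameters; see~\cite[Ch.~X.4]{Dev86}. Algorithm~\ref{algo:new} needs
no such generator.

\section{Preliminaries}\label{sec:prelim}

Nothing in this section is new. The first two lemmas are the cycle lemma~\cite{DM} and
a combinatorial form of Lagrange inversion, see~\cite{Ran,Lab}. The third is a standard
fact about simply generated trees, see~\cite[Sec.~7]{Jan}.

\subsection{Words and enriched trees}

\begin{lemma}\label{lem:cycle}
For every word there is exactly one $j\in[n]$ such that
$(R_{j+1},\dots,R_n,R_1,\dots,R_j)$ is good. It is the first index at which
$h_j=\sum_{i\le j}(k_i-1)$ is minimal.
\end{lemma}

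\begin{proof}
Since $h_n=-1$, this rotation is good if and only if $h_i\ge h_j$ for $j<i\le n$ and
$h_i-1\ge h_j$ for $1\le i<j$.
\end{proof}

In particular, the $n$ rotations of a word are distinct, and $\Phi$ can be evaluated in
$O(n)$ steps. Put $w(W)=\prod_i1/k_i!$.

\begin{lemma}\label{lem:count}
For every enriched tree $A$ of size $n$, the weights $w(W)$ of the pairs $(W,\sigma)$
with $\Phi(W,\sigma)=A$ add up to $n$. Consequently,
\begin{equation}\label{eq:lagrange}
  n\,a_n=n!\sum_Ww(W)=n!\,[t^{n-1}]\cR(t)^n .
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\prod_{v\in A}|P_v|!$. The pairs $(W,\sigma)$ with $W$ good and
$\Phi(W,\sigma)=A$ correspond bijectively to the $D$ ways of ordering the children of
every vertex of $A$. Allowing all rotations gives $nD$ pairs, each of weight $1/D$.
Summing over $A$ yields~\eqref{eq:lagrange}.
\end{proof}

\subsection{The offspring distribution}

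\begin{lemma}\label{lem:xi}
We have $0<\tau<\rho_\cR$, $0<p_0<1$ and $\EE[\xi]=1$. Moreover, $\EE[z^\xi]<\infty$
for some $z>1$.
\end{lemma}

\begin{proof}
By (B), $\tau$ is finite and $\rho_\cR>0$. For $0<t<\rho_\cR$,
Equation~\eqref{eq:lagrange} gives $a_n/n!\le\cR(t)^n/t^{n-1}$, hence
$\rho\ge t/\cR(t)$. Thus $\rho>0$, and $\tau\ge r_0\rho$ shows that $\tau>0$ and
$\rho<\infty$. Now~\eqref{eq:root} at $x=\rho$ reads $\rho=\tau/\cR(\tau)$. So
$t/\cR(t)$ has an interior maximum at $\tau$, and its derivative vanishes there. This
says that $\EE[\xi]=\tau\cR'(\tau)/\cR(\tau)=1$. Finally, $0<p_0<1$ by (A), and
$\EE[z^\xi]=\cR(\tau z)/\cR(\tau)$ is finite for $1<z<\rho_\cR/\tau$.
\end{proof}

\subsection{Two tools from probability}
We use \emph{Wald's identity} in the following form. Suppose that independent runs of a
procedure each have expected cost $C$, and that whether a run takes place is decided
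before it starts. Then the expected total cost is $C$ times the expected number of
runs. \emph{Kolmogorov's inequality} states that if $H_m$ is the sum of the first $m$
of a sequence of independent copies of $\eta$, then
$\PP(\max_{m\le n}|H_m-m\EE[\eta]|\ge x)\le n\Var(\eta)/x^2$ for $x>0$.

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:attempt}]
Suppose that $W$ has $m$ nonempty letters. To obtain $W$, Step~1 must draw these
letters in order, after which it stops with total size $n-1$. Then the coin must come
up, and Step~3 must draw the empty letters and choose the right subset. This has
probability
\[
  \prod_{i:\,k_i>0}\frac{\pi(R_i)}{q}\;\cdot\;\frac{b_n(m)}{b_n^*}\;\cdot
  \prod_{i:\,k_i=0}\frac{\pi(R_i)}{p_0}\;\cdot\;\binom nm^{-1}
  =\frac{\pi(W)}{b_n^*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\eta$ be $\xi$ conditioned to be positive. By Lemma~\ref{lem:xi} it has mean
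$1/q$ and finite variance. The running total in Step~1 is a strictly increasing random
walk $H_0=0,H_1,H_2,\dots$ with steps distributed like $\eta$.

\smallskip\noindent
\emph{The walk hits $n-1$ with probability bounded below.} This is a weak form of the
renewal theorem, which we prove directly. Let $u_N$ be the probability that the walk
visits $N$, and let $\Lambda=\{N:u_N>0\}$. The set $\Lambda$ consists of the finite
sums of possible values of $\eta$. So if $d$ is the greatest common divisor of these
values, then $\Lambda$ contains all multiples of $d$ from some $N_0$ on. It also
contains $n-1$, the sum of the outdegrees of an enriched tree of size $n$.

Choose $L\ge1$ with $\sum_{i\ge1}\PP(\eta\ge L+i)\le1/2$. To miss a window
$\{a,\dots,a+L-1\}$ with $a\ge1$, the walk must leave some point $a-i$, $i\ge1$, by a
step of at least $L+i$. Hence it visits any such window with probability at least
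$1/2$. For $N\in\Lambda$ with $N\ge N_0+L$, take the window that ends at $N-N_0$. At the
first visit, the remaining distance to $N$ is a multiple of $d$ in $[N_0,N_0+L)$, and
so lies in $\Lambda$. By the Markov property,
\[
  u_N\ge u:=\tfrac12\min\{u_j: j\in\Lambda,\ j<N_0+L\}>0 .
\]
For the smaller $N\in\Lambda$ this bound is trivial. Thus $u_{n-1}\ge u$.

\smallskip\noindent
\emph{It does so at about the expected time.} Fix $\lambda>0$ with
$\Var(\eta)/\lambda^2\le u/2$. By Kolmogorov's inequality, $|H_m-m/q|<\lambda\sqrt n$
for all $m\le n$, except with probability $u/2$ at most. So with probability at least
$u/2$, Step~1 ends with total size $n-1$ and
\begin{equation}\label{eq:window}
  |m-(n-1)q|\le\lambda\sqrt n .
\end{equation}

\noindent
\emph{The coin then comes up with probability bounded below.} For $1\le j\le n$,
\begin{equation}\label{eq:ratio}
  \frac{b_n(j)}{b_n(j-1)}=1+\frac{(n+1)q-j}{j\,p_0},
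\end{equation}
so $b_n$ is maximal at $m^*=\lfloor(n+1)q\rfloor$. If $m$ satisfies~\eqref{eq:window},
there are $O(\sqrt n)$ integers $j$ between $m$ and $m^*$, and for all of them the
ratio~\eqref{eq:ratio} is $1+O(n^{-1/2})$. Multiplying, we find $c'>0$ and $n_0$ such
that $b_n(m)/b_n^*\ge c'$ for all such $m$ and all $n\ge n_0$.

\smallskip
For admissible $n\ge n_0$ an attempt therefore succeeds with probability at least
$c'u/2$. For each of the finitely many other admissible $n$ this probability is
positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemmas~\ref{lem:attempt} and~\ref{lem:key}, the algorithm terminates almost surely
and forms the word $W$ with probability $\pi(W)/\varphi_n$. As
$\pi(W)=\tau^{n-1}\cR(\tau)^{-n}\,w(W)$, this is proportional to $w(W)$. By
Lemma~\ref{lem:count}, all enriched trees of size $n$ are then equally likely.

The numbers $b_n(m)$ and their maximum are computed from~\eqref{eq:ratio} in $O(n)$
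steps. An attempt keeps fewer than $n$ objects, so it makes at most $n/q$ calls on
average. By Lemma~\ref{lem:key} there are at most $1/c$ attempts on average. Step~3
makes at most $n/p_0$ calls on average. By (D) and Wald's identity, all these calls
take expected time $O(n)$. The subset and the permutation $\sigma$ come from two
shuffles, and evaluating $\Phi$ takes $O(n)$ steps.
\end{proof}

It remains to treat the original sampler. Lemmas~\ref{lem:attempt} and~\ref{lem:key}
give $\varphi_n\ge c\,b_n^*$, and this replaces the local limit theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
In each round, $N_k$ is distributed as the multiplicity of $k$ among $n$ independent
copies of $\xi$, jointly for all $k$. So the shuffled list consists of $n$ such copies
conditioned on $\Xi_n=n-1$. Given its size, a Boltzmann object is uniform for every
parameter. The list with its decorations is therefore the word $W$ with probability
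$\pi(W)/\varphi_n$, and the output is uniform as in~(i).

Chebyshev's inequality gives $b_n^*\ge1/(4\sqrt n)$, so Step~1 has on average
$1/\varphi_n=O(\sqrt n)$ rounds. A round reaches the index $k$ with probability at most
$\min\{1,n\PP(\xi\ge k)\}\le\sqrt{n\PP(\xi\ge k)}$, and by (C) it then spends expected
time $e^{o(k)}$ on it. Since $\xi$ has an exponential tail, a round has expected cost
$\sqrt n\sum_ke^{o(k)}\sqrt{\PP(\xi\ge k)}=O(\sqrt n)$. By Wald's identity Step~1 takes
expected time $O(n)$.

For every $s$ the events $\{H_m=s\}$, $m\ge0$, are disjoint. Hence
\[
  \PP(\Xi_{n-1}=s)=\sum_mb_{n-1}(m)\,\PP(H_m=s)\le b_{n-1}^*\le b_n^*/p_0 .
\]
So each entry of the shuffled list equals $k$ with probability
$p_k\PP(\Xi_{n-1}=n-1-k)/\varphi_n\le p_k/(cp_0)$. A vertex of outdegree $k$ needs on
average $(\tau/t_0)^k\cR(t_0)/(p_k\cR(\tau))$ calls. The expected number of calls in
Step~2 is thus $O(n)\sum_k(\tau/t_0)^k=O(n)$, and Wald's identity applies once more.
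Step~3 takes $O(n)$ steps.
\end{proof}

\begin{remark}\label{rem:general}
Lemmas~\ref{lem:attempt} and~\ref{lem:key} use only that the letters are drawn
independently from a distribution on a countable set, that their size has mean $1$ and
finite variance, and that $0<p_0<1$. Here $n$ counts as admissible if $\varphi_n>0$. In
particular, the letters may carry weights, and exponential tails are not needed.
\end{remark}

\section{Applications}\label{sec:appl}

The bijections and Boltzmann samplers for specific classes are given
in~\cite[Sec.~5]{PRS}, and we do not repeat them. We point out how
Algorithm~\ref{algo:new} simplifies the two basic applications.

\subsection{Subcritical classes of connected graphs}
Rooted connected graphs from a block-stable class with class of blocks $\cB$ are
enriched trees for $\cR=\textsc{Set}\circ\cB'$, and subcriticality is condition (B).
Our sampler needs only $\Gamma\cR(\tau)$ and $p_0=\exp(-\cB'(\tau))$, so the
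coefficients of $\cR$ no longer have to be computed. Gluing the blocks takes time
linear in $n$ and the length of their descriptions, which the sampler has already
written down. The expected total time is therefore $O(n)$.

\subsection{Bienaym\'e--Galton--Watson trees with a given number of leaves}
Let $\zeta$ be an offspring variable with mean $1$ and finite positive variance that
can be generated in finite expected time. As a letter, take independent copies
$\zeta_1,\dots,\zeta_\ell$ up to and including the first zero, and let its size be
$1+\sum_i(\zeta_i-1)$. The size has mean $1$ and finite variance, and
$p_0=\PP(\zeta=0)/\PP(\zeta\ne1)\in(0,1)$. By Remark~\ref{rem:general}, Steps 1--3
produce a word of $n$ such letters in expected time $O(n)$, for every $n$ for which a
word exists.

Concatenate the letters of its good rotation. Within a letter only the last increment
$\zeta_i-1$ is negative, so the result is the outdegree sequence of an ordered tree
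with $n$ leaves. Each such tree $T$ arises from exactly $n$ words, all of weight
$\pi(W)=\prod_{v\in T}\PP(\zeta=|P_v|)$. We have thus sampled the
Bienaym\'e--Galton--Watson tree conditioned on having $n$ leaves.

\end{document}
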